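\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}[runin]{\bfseries}{\S\thesection}{0.5em}{}[.]
\numberwithin{equation}{section}

\newcommand{\Kh}{\widehat{K}_5}
\newcommand{\sm}{\setminus}
\newcommand{\sref}[1]{\textbf{\ref{#1}}}
\newcommand{\head}[1]{\medskip\noindent\textsc{#1}}
\newcommand{\pf}{\noindent\textsl{Proof.}\ }
\newcommand{\QED}{\hfill$\blacksquare$\par\medskip}
\newcommand{\inQED}{\hfill$\square$\par\medskip}
\newenvironment{statement}
{\par\medskip\refstepcounter{equation}\noindent\textbf{\theequation.}\ \itshape}
{\par\medskip}

\begin{document}
\begin{center}
{\Large\textsc{The Kelmans-Seymour problem for $4$-connected graphs}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent\textbf{Abstract.}
Let $\Kh$ be the graph obtained from $K_5$ by splitting one vertex into two adjacent $3$-valent vertices. We show that a $4$-connected graph is planar if and only if it contains neither a subdivided $K_5$ nor a subdivided $\Kh$. This is the counterpart of the Kelmans-Seymour theorem at connectivity four, where the split cannot be avoided. One of the same two subdivisions occurs in every triangle-free graph of minimum degree at least $4$ and in every $K_4^-$-free graph of minimum degree at least $5$. Two problems of Mader on subdivisions of $K_5$ thus have affirmative answers up to the splitting of one vertex.

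\head{Keywords.} Subdivided $K_5$, Kuratowski's theorem, Rooted minors.

\head{Preamble.} Graphs are finite and simple, and undefined terms follow~\cite{diestel}. We write $TG$ for a subdivision of $G$, $K_t^-$ for $K_t$ less an edge, and $\delta(G)$ for the minimum degree of $G$. For $X\subseteq V(G)$, $N(X)$ is the set of vertices outside $X$ that have a neighbor in $X$; its members are the \emph{neighbors of $X$}. The graph $\Kh$ consists of a $K_4$ on $\{a,b,c,d\}$, two further vertices $p,q$, and the edges $pa,pb,pq,qc,qd$. Equivalently, it is $K_{3,3}$ with one edge added inside each class.\par}

\section{Introduction}
Kelmans and Seymour conjectured that, for $5$-connected graphs, $K_{3,3}$ may be dropped from Kuratowski's theorem: \textsl{a $5$-connected graph with no $TK_5$ is planar}. Aigner-Horev and Krakovski~\cite{AK} verified this for apex graphs, relying on a theorem of Ma and Yu~\cite{MaYu}, and He, Wang, and Yu~\cite{HWY} proved it in general. Much of the interest in this theorem comes from Haj\'os' conjecture that graphs with no $TK_5$ are $4$-colorable. A smallest counterexample to the latter, however, is only known to be $4$-connected~\cite{YZ}, and a $4$-connected nonplanar graph need not contain a $TK_5$. By Wagner's theorem~\cite{Wagner} it does have a $K_5$ minor, that is, a subdivision of one of the $22$ graphs obtained by splitting some of the vertices of $K_5$ (see~\cite{dom}). We prove that at most one vertex has to be split.

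\begin{statement}\label{main}
A $4$-connected graph is planar if and only if it contains neither a $TK_5$ nor a $T\Kh$.
\end{statement}

Neither graph can be omitted, as is shown by $K_5$ and by the infinite family in \sref{squares}. Nonplanar cubic graphs show that $3$-connectivity does not suffice.

The same pair of graphs appears in a recent advance on Haj\'os' conjecture.

\begin{statement}\label{chromatic}
\textup{\textbf{(Gir\~ao et al.~\cite{dom})}}\\
A graph that is not $4$-colorable contains a $TK_5$ or a $T\Kh$.
\end{statement}

By \sref{main}, for $4$-connected graphs the coloring hypothesis can be weakened to nonplanarity. The proof of \sref{chromatic} goes through so-called dominating $K_5$-models. Using results of~\cite{RST}, such a model is also found in~\cite{dom} in every $4$-connected nonplanar graph containing a triangle, which gives \sref{main} for those graphs. That route is closed in general: as observed in~\cite{dom}, $K_{5,5}$ less a perfect matching has no dominating $K_5$-model.

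For arbitrary $4$-connected graphs, Robinson and Farr~\cite{RF} found a $TK_5^-$, and Kriesell~\cite{Kriesell} found a nonseparating $TK_4$ avoiding any prescribed vertex. For nonplanar graphs, the next statement strengthens both results (note that $\Kh$ contains a $TK_5^-$). Call a subgraph $T\subseteq G$, not necessarily induced, \emph{peripheral} if $G-V(T)$ is connected and every vertex of $T$ has a neighbor in $G-V(T)$.

\begin{statement}\label{peripheral}
For every vertex $v$ of a $4$-connected nonplanar graph $G$, there is a peripheral $TK_4$ in $G$ that avoids $v$.
\end{statement}

If $T$ is a peripheral $TK_4$, then there is a tree whose leaves are the four branch vertices of $T$ and which is otherwise disjoint from $T$. This tree has one $4$-valent vertex or two $3$-valent vertices, and accordingly its union with $T$ is a $TK_5$ or a $T\Kh$. Hence \sref{peripheral} implies \sref{main}.

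Our method also applies with no connectivity assumption.

\begin{statement}\label{degree}
If $\delta(G)\geq4$ and $G$ contains neither a $TK_5$ nor a $T\Kh$, then there is a set $Y\subseteq V(G)$ such that $|N(Y)|=3$, each member of $N(Y)$ has at least two neighbors in $Y$, and $Y\cup N(Y)$ induces a planar graph.
\end{statement}

Mader conjectured that a graph with $\delta\geq5$ and no $K_4^-$ contains a $TK_5$ (see~\cite{Mader98,HWY}). He also asked whether $\delta\geq4$ and girth at least $5$ force a $TK_5$~\cite{Mader99}. From \sref{degree} we obtain both statements up to one split, the second even for triangle-free graphs.

\begin{statement}\label{mader}
If $\delta(G)\geq5$ and $K_4^-\not\subseteq G$, or if $\delta(G)\geq4$ and $K_3\not\subseteq G$, then $G$ contains a $TK_5$ or a $T\Kh$.
\end{statement}

We do not remove the split: Haj\'os' conjecture for $K_5$ and these two problems of Mader remain open in their original form. Our proofs use neither the Kelmans-Seymour theorem nor the four color theorem, and do not reprove them.

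\head{Our proof of} \sref{peripheral}. Delete one branch set of a $K_5$ minor and call its neighbors roots. The other four branch sets form a rooted $K_4$ minor. Both \sref{peripheral} and \sref{degree} reduce in this way to the following.

\begin{statement}\label{rooted}
Let $H$ be a graph and let $R\subseteq V(H)$ be such that every nonempty subset of $V(H)\sm R$ has at least four neighbors. Suppose that $H$ has four disjoint, pairwise adjacent, connected subgraphs, each meeting $R$. Then $H$ contains a subdivision $T$ of $K_4$ such that every $x\in V(H)$ is joined to $R$ by a path with no vertex in $V(T)\sm\{x\}$.
\end{statement}

The argument for \sref{rooted} runs as follows.
\begin{enumerate}
\item[(S.1)] As long as the rooted minor survives, we delete a root and declare its neighbors to be roots. This amounts to enlarging the deleted branch set, a device that goes back to Mader~\cite{Mader67}.
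\item[(S.2)] When no root can be deleted, every $TK_4$ representing the minor passes through all roots. If a branch vertex is not a root, a $4$-fan turns it into the hub of a subdivided $4$-wheel.
\item[(S.3)] No spoke of the wheel can be spared. This confines the roots to a tripod whose feet lie on a theta graph.
\item[(S.4)] A $4$-linkage from the theta graph to the tripod then represents the minor without one of the roots, a contradiction. It follows quickly that all remaining vertices are roots.
\end{enumerate}
Step (S.4) is prepared in \S\ref{tripods}, the wheel is treated in \S\ref{wheels}, and the pieces are assembled in \S\ref{proof}.

\section{Preliminaries}\label{pre}\mbox{}

\head{Linkages and fans.} An $(X,Y)$-\emph{path} has only its first vertex in $X$ and only its last vertex in $Y$; a vertex of $X\cap Y$ is a \emph{trivial} $(X,Y)$-path. An $(X,Y)$-$k$-\emph{linkage} is a set of $k$ disjoint $(X,Y)$-paths. For $x\notin Y$, an $(x,Y)$-$k$-\emph{fan} is a set of $k$ paths of type $(\{x\},Y)$, any two of which share only $x$. We use the augmenting form of Menger's theorem (see~\cite{Perfect} and~\cite[\S3.3]{diestel}).

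\begin{statement}\label{menger}
\textup{(a)} Suppose no set of at most three vertices meets all $(X,Y)$-paths. Then, for every $(X,Y)$-$3$-linkage, there is an $(X,Y)$-$4$-linkage whose first vertices include the three given first vertices and whose last vertices include the three given last vertices.

\noindent\textup{(b)} Suppose $x\notin Y$ and no set of at most three vertices other than $x$ meets all paths from $x$ to $Y$. Then, for every $(x,Y)$-$k$-fan with $k\leq3$, there is an $(x,Y)$-$4$-fan whose ends in $Y$ include the $k$ given ones.
\end{statement}

\head{Segments, ears, and tripods.} The \emph{segments} of a subdivision $T$ are the paths representing the edges of the subdivided graph. If $x,y$ lie on a common segment of $T$ (or on a path $T$), then $[xTy]$ is the subpath between them; a round bracket excludes the corresponding end. Deleting $(xTy)$ means deleting the inner vertices and the edges of $[xTy]$. A $T$-\emph{ear} is a nontrivial path that has its ends, but no other vertex and no edge, in $T$. A \emph{tripod} is a $TK_{1,3}$; its segments are its \emph{legs}, its leaves are its \emph{feet}, and its $3$-valent vertex is its \emph{center}.

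\head{Rooted graphs.} In a pair $(H,R)$ with $R\subseteq V(H)$, the members of $R$ are \emph{roots}. The pair is \emph{sound} if every nonempty subset of $V(H)\sm R$ has at least four neighbors. In a sound pair,
\begin{equation}\label{sound}
\mbox{if $S\subseteq V(H)$ and $|S|\leq3$, then every component of $H-S$ contains a root.}
\end{equation}
Given $T\subseteq H$, a vertex $x$ is $T$-\emph{exposed} if it is joined to $R$ by a path with no vertex in $V(T)\sm\{x\}$. In particular, roots are $T$-exposed. A subdivision $T$ of $K_4$ is \emph{anchored} if it contains four disjoint, possibly trivial, paths, each leading from a branch vertex to a $T$-exposed vertex. We call these \emph{anchoring paths} and write $x\mapsto y$ for one that leads from $x$ to $y$. Each of them contains just one branch vertex, and so stays within one segment.

A sound pair is \emph{critical} if it has an anchored $TK_4$, and every anchored $TK_4$ contains all roots.

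\head{$K_5$ minors.} Wagner~\cite{Wagner} proved that an edge-maximal graph with no $K_5$ minor and at least four vertices is obtained recursively, by pasting along triangles and edges, from plane triangulations and copies of a cubic triangle-free graph $V_8$ (see~\cite[Theorem 7.3.4]{diestel}). We need a well-known consequence.

\begin{statement}\label{wagner}
Let $G$ be $3$-connected, nonplanar, and not cubic. Then $G$ has a $K_5$ minor, or $G-Z$ has at least three components for some set $Z$ of three vertices.
\end{statement}

\pf Suppose there is no $K_5$ minor, and let $G^*\supseteq G$ be edge-maximal on $V(G)$ with this property. If a set separates two vertices at some stage of the construction of $G^*$, then it does so at all later stages, as pastings are along complete subgraphs. Since $G^*$ is $3$-connected, no pasting is along an edge. Since also $G^*\neq V_8$, no copy of $V_8$ is used. Pasting two plane triangulations along a triangle that is facial in both yields a plane triangulation. As $G^*$ is nonplanar, at some stage two plane triangulations are pasted along a triangle $Z$ that separates one of them. Then $G^*-Z$, and hence $G-Z$, has at least three components.\QED

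\head{Squares of circuits.} The graph $C_n^2$ has vertex set $\mathbb{Z}_n$, with $i$ adjacent to $i\pm1$ and $i\pm2$. It is $4$-regular and $4$-connected for $n\geq5$. The following familiar examples show that $\Kh$ is needed in \sref{main}.

\begin{statement}\label{squares}
For odd $n\geq7$, $C_n^2$ is nonplanar and contains no $TK_5$.
\end{statement}

\pf Contracting the edges $\{0,2\}$ and $\{1,3\}$ yields $C_{n-2}^2$, and $C_5^2=K_5$; so $C_n^2$ is nonplanar. A $TK_5$ would use every edge at each of its branch vertices. Thus no triangle contains exactly two branch vertices, as these would be joined by two segments. If some triangle $\{i,i+1,i+2\}$ contained three, then so would the next one, and all $n$ vertices would be branch vertices. So the branch vertices are pairwise nonadjacent. Two pairs of consecutive non-branch vertices now separate two branch vertices from the other three, leaving no room for the six segments between them.\QED

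\section{Linkages and tripods}\label{tripods}
In this section and the next, $(H,R)$ is a critical pair. We exclude two configurations, each of which yields an anchored $TK_4$ that misses a root.

\begin{statement}\label{fourpaths}
There do not exist a tripod $K$, a circuit $Z$, and $(V(Z),V(K))$-paths $P_1,\dots,P_4$ in $H$ such that:

\textup{(\ref{fourpaths}.a)} the feet $n_1,n_2,n_3$ of $K$ are roots, and $Z\cap K$ is empty or a single foot;

\textup{(\ref{fourpaths}.b)} $P_i$ ends at $n_i$ for $i\leq3$, and $P_4$ ends at a vertex $h$ that is not a foot; and

\textup{(\ref{fourpaths}.c)} the four paths are disjoint, except that $P_4$ may share its first vertex with one

\hspace{2.6em} nontrivial member of $\{P_1,P_2,P_3\}$.
\end{statement}

\pf Suppose they exist, and let $s_i\in V(Z)$ be the first vertex of $P_i$. We may number the feet so that
\begin{equation}\label{choice}
\mbox{$P_1$ is nontrivial, and $Z-\{s_2,s_3\}$ contains a path $Q$ from $s_4$ to $s_1$.}
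\end{equation}
Indeed, if $s_4$ coincides with another $s_i$, then take that index and a trivial $Q$. Otherwise two of $s_1,s_2,s_3$ are next to $s_4$ in the cyclic order on $Z$, and by (\ref{fourpaths}.a) at most one of the corresponding paths is trivial.

Let $K'$ be the smallest subtree of $K$ containing $h,n_2,n_3$, and put
\[
T=Z\cup P_2\cup P_3\cup P_4\cup K'.
\]
This is a $TK_4$. Its branch vertices are $s_2,s_3,s_4$ and the vertex $z$ of $K'$ common to the three paths between $h,n_2,n_3$; note that $z$ is not a foot of $K$. The root $n_1$ is not in $T$. Therefore $s_1$ is $T$-exposed through $P_1$, and the vertex $m$ of $K'$ nearest to $n_1$ in $K$ is $T$-exposed through $K$.

Since $m$ is $h$ or the center of $K$, the path from $z$ to $m$ in $K'$ contains no foot of $K$. This path, $P_2$, $P_3$, and $Q$ are thus disjoint, and they provide the anchoring paths
\[
z\mapsto m,\qquad s_2\mapsto n_2,\qquad s_3\mapsto n_3,\qquad s_4\mapsto s_1.
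\]
So $T$ is anchored and misses $n_1$, contrary to criticality.\QED

A \emph{frame} consists of three internally disjoint paths $Q_0,Q_1,Q_2$ between two vertices $a$ and $a'$, inner vertices $b_1$ of $Q_1$ and $b_2$ of $Q_2$, and a tripod $L$ with feet $a,b_1,b_2$, such that:

\smallskip
(F.1) $L$ meets $\Theta=Q_0\cup Q_1\cup Q_2$ only in its feet;

(F.2) $R\subseteq V(L)$; and

(F.3) each leg of $L$ contains a root other than the center of $L$, and $a\notin R$.

\begin{statement}\label{frame}
$H$ contains no frame.
\end{statement}

\pf Given a frame, take on each leg of $L$ the root nearest to the foot, and let $K\subseteq L$ be the tripod whose feet are these three roots. Then
\[
R\subseteq V(K)\qquad\mbox{and}\qquad V(\Theta\cap K)=\{b_1,b_2\}\cap R.
\]
The parts of the legs between the feet of $L$ and those of $K$ form a $(V(\Theta),V(K))$-$3$-linkage. As $\Theta$ has at least four vertices, (\ref{sound}) shows that no set of at most three vertices meets all $(V(\Theta),V(K))$-paths. By \sref{menger}(a), there is a $(V(\Theta),V(K))$-$4$-linkage that starts at $a,b_1,b_2$ and a further vertex $s$, and ends at the feet of $K$ and a further vertex $h$. By symmetry, assume $s$ is not an inner vertex of $Q_2$.

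If $s\neq a'$, put $Z=Q_0\cup Q_1$ and prefix $[a'Q_2b_2]$ to the path that starts at $b_2$.

If $s=a'$ and $b_1,b_2$ are not both roots, put $Z=Q_1\cup Q_2$ and leave the paths unchanged.

If $s=a'$ and $b_1,b_2$ are both roots, then the paths starting at $b_1$ and $b_2$ are trivial, so the path ending at $h$ starts at some $s'\in\{a,a'\}$. Put $Z=Q_0\cup Q_1$ and replace the trivial path at $b_2$ by $[s'Q_2b_2]$.

In each case $K$, $Z$, and the four paths contradict \sref{fourpaths}.\QED

\section{Wheels in critical pairs}\label{wheels}
Our aim here is \sref{allroots}, which says that a critical pair has only roots. Let $T$ be an anchored $TK_4$. Since $R\subseteq V(T)$, the $T$-exposed vertices of $T$ are precisely the roots. We fix anchoring paths $x\mapsto r_x$ and shorten them so that $r_x$ is the only root on its path. Thus $r_x=x$, or $r_x$ is an inner vertex of a segment at $x$ and is the first root met along that segment from $x$.

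\begin{statement}\label{ear}
Let $T$ be an anchored $TK_4$ and let $x\in V(T)\sm R$. Then there is an anchored $TK_4$, say $T'$, that contains $x$ and has the same branch vertices as $T$, together with a $T'$-ear from $x$ to a vertex lying on no segment of $T'$ that contains $x$.
\end{statement}

\pf Follow $T$ from $x$ in each of its two or three directions until a root or a branch vertex is met. Let $E$ be the set of ends of the resulting paths other than $x$, and let $Y$ consist of $E$ and the vertices of $T$ on none of these paths. The paths form an $(x,Y)$-fan, and $R\subseteq Y$. By (\ref{sound}) and \sref{menger}(b), there is an $(x,Y)$-$4$-fan whose ends include $E$. Replace the old paths by the new ones with the same ends, and call the result $T'$. The roots and branch vertices occur along each segment in the same order as before, so $T'$ is anchored. A spare path of the fan is a $T'$-ear $F$ from $x$ to some $g\in Y\sm E$.

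Suppose $g$ lies on a segment containing $x$. Then $(xT'g)$ contains a member of $E$, which must be a root $r$. Obtain $T''$ from $T'$ by substituting $F$ for $[xT'g]$. Both $x$ and $g$ are $T''$-exposed, through $(xT'g)$. Stop any anchoring path of $T'$ that enters $(xT'g)$ at the vertex $x$ or $g$ from which it enters. This shows that $T''$ is anchored. But $T''$ misses $r$, a contradiction.\QED

\begin{statement}\label{branch}
Every branch vertex of an anchored $TK_4$ is a root.
\end{statement}

\pf Let $T$ be anchored, with branch vertices $a,b,c,d$, and suppose $a\notin R$. By \sref{ear} and symmetry, we may assume that there is a $T$-ear $F$ from $a$ to a vertex $g\in(bTc)$. Its inner vertices are not roots. Now $W=T\cup F$ is a subdivided $4$-wheel with hub $a$, whose spokes meet the rim at $b,g,c,d$ in this cyclic order. The roles of $b$ and $c$ are symmetric.

For $x\in\{b,c,d\}$, deleting $(aTx)$ from $W$ leaves a $TK_4$, denoted $W_x$. Its branch vertices are $a$, $g$, and the two members of $\{b,c,d\}\sm\{x\}$. By criticality,
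\begin{equation}\label{spoke}
\mbox{if $(aTx)$ contains a root, then $a$ and $x$ are $W_x$-exposed and $W_x$ is not anchored.}
\end{equation}
When exhibiting anchoring paths in $W_x$ below, we always use the trivial path at $a$ and list only the other three.

\medskip
\noindent(\sref{branch}.A) \emph{$(aTd)$ and $(bTc)$ do not both contain a root.}

\medskip
\noindent(\sref{branch}.B) \emph{If $(aTb)$ contains a root, then $r_c\in[gTb)$, and neither $(aTc)$ nor $(cTd)$ contains a root.}

\medskip
\noindent\textsl{Proof of} (\sref{branch}.A). Suppose both contain a root, and consider $W_d$. If neither $r_b$ nor $r_c$ lies in $(bTc)$, choose a root $r\in(bTc)$. Then
\[
b\mapsto r_b,\qquad g\mapsto r,\qquad c\mapsto r_c
\]
are anchoring paths, contrary to (\ref{spoke}).

Otherwise, after exchanging $b$ and $c$ if necessary, $r_b\in(bTc)$ and $r_c\notin[bTg]$. This is clear if just one of $r_b,r_c$ lies in $(bTc)$. If both do, then $b,r_b,r_c,c$ are distinct and occur in this order, so $r_c\notin[bTg]$ or $r_b\notin[cTg]$. Now
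\[
b\mapsto d,\qquad g\mapsto r_b,\qquad c\mapsto r_c
\]
are anchoring paths, the first being $[bTd]$. This again contradicts (\ref{spoke}).\inQED

\noindent\textsl{Proof of} (\sref{branch}.B). Consider $W_b$. If $r_c\notin[gTb)$, then
\[
g\mapsto b,\qquad c\mapsto r_c,\qquad d\mapsto r_d
\]
are anchoring paths, the first being $[gTb]$. So $r_c\in[gTb)$, by (\ref{spoke}). If $r$ is a root in $(aTc)$ or in $(cTd)$, then
\[
g\mapsto r_c,\qquad c\mapsto r,\qquad d\mapsto b
\]
are anchoring paths, the last being $[dTb]$. By (\ref{spoke}), there is no such $r$.\inQED

Suppose that $(aTb)$ or $(aTc)$ contains a root; by symmetry, let it be $(aTb)$. By (\sref{branch}.B), $r_c\in[gTb)$, so that $[cTg)$ contains no root, and neither do $(aTc)$ and $(cTd)$. As $r_c\in(bTc)$, (\sref{branch}.A) shows that $(aTd)$ contains no root. Consequently $r_d\in[dTb)$. The three paths from $a$ to $c$
\[
Q_0=[aTc],\qquad Q_1=F\cup[gTc],\qquad Q_2=[aTd]\cup[dTc],
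\]
with $b_1=g$, $b_2=d$, and the tripod $[aTb]\cup[gTb]\cup[dTb]$, form a frame. This contradicts \sref{frame}.

So neither $(aTb)$ nor $(aTc)$ contains a root. As $a\notin R$, we have $r_a\in(aTd)$, and by (\sref{branch}.A) there is no root in $(bTc)$. Consequently $r_b\in[bTd)$ and $r_c\in[cTd)$. The three paths from $a$ to $g$
\[
Q_0=F,\qquad Q_1=[aTb]\cup[bTg],\qquad Q_2=[aTc]\cup[cTg],
\]
with $b_1=b$, $b_2=c$, and the tripod $[aTd]\cup[bTd]\cup[cTd]$, form a frame. This too contradicts \sref{frame}.\QED

\begin{statement}\label{switch}
Let $T$ be an anchored $TK_4$, and let $F$ be a $T$-ear from an inner vertex $x$ of a segment to a vertex $g$ not on that segment. Then some anchored $TK_4$ contains $F$ and has $x$ as a branch vertex.
\end{statement}

\pf The branch vertices $a,b,c,d$ of $T$ are roots, by \sref{branch}. Name them so that $x\in(aTb)$ and either $g\in(aTc]$ or $g\in(cTd)$. In the former case delete $(aTg)$ from $T\cup F$. This leaves a $TK_4$ with branch vertices $x,b,c,d$, anchored by $x\mapsto a$ and three trivial paths. In the latter case delete $(aTc)$. This leaves a $TK_4$ with branch vertices $x,g,b,d$, anchored by $x\mapsto a$, $g\mapsto c$, and two trivial paths.\QED

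\begin{statement}\label{allroots}
If $(H,R)$ is critical, then $R=V(H)$.
\end{statement}

\pf Suppose an anchored $TK_4$ contains a vertex $x\notin R$. By \sref{branch}, $x$ is not a branch vertex. Then \sref{ear} and \sref{switch} yield an anchored $TK_4$ in which it is one, contrary to \sref{branch}. Hence
\begin{equation}\label{exact}
\mbox{every anchored $TK_4$ has vertex set $R$.}
\end{equation}

Let $T$ be anchored, and suppose $X$ is a component of $H-R$. It has at least four neighbors, all in $T$. If two of them lie on a common segment, replace the subpath between them by an ear through $X$. The branch vertices are unchanged and are roots, so the new $TK_4$ is anchored, contrary to (\ref{exact}). Thus no segment contains two neighbors of $X$. In particular, one neighbor is an inner vertex of a segment and another lies off that segment. Applying \sref{switch} to an ear through $X$ between these two contradicts (\ref{exact}).\QED

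\section{Proofs of \ref{rooted} and \ref{peripheral}}\label{proof}\mbox{}

\medskip
\noindent\textbf{Proof of \ref{rooted}.} Let $B_1,\dots,B_4$ be the given subgraphs. Choose an edge between each two of them and, in each $B_i$, a minimal tree containing the ends of the three chosen edges at $B_i$. The union $T$ of these edges and trees is a $TK_4$ with one branch vertex in each $B_i$. A shortest path in $B_i$ from $R$ to $T$ ends at a $T$-exposed vertex, and $T\cap B_i$ is connected. So $T$ is anchored.

It therefore suffices to prove the following, which we do by induction on $|V(H)|$: \textsl{a sound pair $(H,R)$ with an anchored $TK_4$ has a $TK_4$, say $T^*$, for which every vertex of $H$ is $T^*$-exposed.}

If the pair is critical, then $R=V(H)$ by \sref{allroots}, and any $TK_4$ will do. Otherwise some anchored $T$ misses a root $y$. Put
\[
H'=H-y,\qquad R'=(R\sm\{y\})\cup N(y).
\]
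No subset of $V(H')\sm R'$ has $y$ as a neighbor, so $(H',R')$ is sound. A $T$-exposed vertex of $T$ remains $T$-exposed in $(H',R')$: if its path to $R$ contains $y$, stop the path one vertex before $y$. Thus $T$ is anchored in $(H',R')$, and induction provides a $T^*$ for that pair. A path in $H'$ ending in $R'$ either ends in $R$ or can be extended by one edge to $y\notin V(T^*)$. Hence every vertex of $H$ is $T^*$-exposed in $(H,R)$.\QED

\begin{statement}\label{general}
Let $G$ be connected, and let $M\subseteq V(G)$ induce a connected subgraph. Suppose that every nonempty set of vertices disjoint from $M\cup N(M)$ has at least four neighbors, and that $G/M$ has a $K_5$ minor. Then $G$ has a peripheral $TK_4$ disjoint from $M$.
\end{statement}

\pf As $G/M$ is connected, the branch sets of its $K_5$ minor may be assumed to cover all of its vertices. So $G$ has a $K_5$ minor with branch sets $B_0,\dots,B_4$ and $M\subseteq B_0$. Put $H=G-B_0$ and $R=N(B_0)$. A nonempty subset of $V(H)\sm R$ is disjoint from $M\cup N(M)$ and has all its neighbors in $H$, so $(H,R)$ is sound. Each of $B_1,\dots,B_4$ meets $R$. Let $T$ be given by \sref{rooted}. Every $x\in V(H)$ is joined to $B_0$ by a path with no vertex in $V(T)\sm\{x\}$, and so $T$ is peripheral.\QED

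\noindent\textbf{Proof of \ref{peripheral}.} By \sref{wagner}, $G$ has a $K_5$ minor. If a nonempty set $X$ contains neither $v$ nor a neighbor of $v$, then $N(X)$ separates $X$ from $v$, so $|N(X)|\geq4$. Apply \sref{general} with $M=\{v\}$.\QED

\section{Proofs of \ref{degree} and \ref{mader}}\label{mindeg}\mbox{}

\medskip
\noindent\textbf{Proof of \ref{degree}.} We may assume $G$ is connected. Choose an inclusion-minimal set $Y$ such that $G[Y]$ and $G-Y$ are both nonempty and connected, and $|N(Y)|\leq3$. Such sets exist, for instance a component of $G-v$ for any vertex $v$. Put $S=N(Y)$. As $\delta(G)\geq4$, we have $|Y|\geq2$.

Suppose $|S|\leq2$, and let $x\in Y$ have a neighbor in $S$. Any component of $G[Y]-x$ has at most three neighbors and a connected complement, contrary to the choice of $Y$. So $|S|=3$. Next,
\begin{equation}\label{inner}
\mbox{every nonempty proper subset $X$ of $Y$ has at least four neighbors.}
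\end{equation}
Indeed, suppose $|N(X)|\leq3$; we may assume $G[X]$ is connected. Let $Y'$ be the set of vertices outside the component of $G-X$ that contains $G-Y$. Then $X\subseteq Y'\subseteq Y$, both $G[Y']$ and $G-Y'$ are connected, and $N(Y')\subseteq N(X)$. By minimality $Y'=Y$, whence $N(X)=S$. As $G[Y]$ is connected, $X=Y$, a contradiction.

Each $s\in S$ has at least two neighbors in $Y$; for if $x$ were the only one, then $Y\sm\{x\}$ would violate (\ref{inner}). It remains to show that $G[Y\cup S]$ is planar.

A minimal tree in $G-Y$ containing $S$ has all its leaves in $S$. Write $S=\{s_1,s_2,s_3\}$ so that $s_2$ and $s_3$ are leaves, and let $M$ consist of the other vertices of this tree. Then $G[M]$ is connected, contains $s_1$, and is adjacent to $s_2$ and $s_3$. Put $G_0=G[M\cup Y\cup S]$ and $J=G_0/M$. Thus $J$ is $G[Y\cup S]$ with the edges $s_1s_2$ and $s_1s_3$ added if absent.

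The vertices of $G_0$ outside $M\cup N(M)$ form a proper subset of $Y$. By (\ref{inner}), $G_0$ and $M$ satisfy the condition on neighbors in \sref{general}. As $G_0$ contains neither a $TK_5$ nor a $T\Kh$, it has no peripheral $TK_4$. Therefore $J$ has no $K_5$ minor.

Let $Z$ be a set of at most three vertices such that $J-Z$ is disconnected. A component of $J-Z$ missing $S$ would be all of $Y$, by (\ref{inner}); but then $Z=S$ and $J-Z$ would be connected. So every component meets $S$. It follows that $s_1\in Z$ and that there are exactly two components, one containing $s_2$ and the other $s_3$. Let $D$ be the former. If $|Z|\leq2$, then some neighbor of $s_2$ in $Y$ lies outside $Z$. In that case $V(D)\sm\{s_2\}$ is a nonempty subset of $Y$ with all its neighbors in $Z\cup\{s_2\}$. By (\ref{inner}) it equals $Y$, which is impossible because $s_3$ has a neighbor in $Y$. Hence $|Z|=3$.

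We have shown that $J$ is $3$-connected and that no three vertices separate it into three or more components. The vertices of $Y$ are at least $4$-valent in $J$. By \sref{wagner}, $J$ is planar, and so is its subgraph $G[Y\cup S]$.\QED

\noindent\textbf{Proof of \ref{mader}.} Suppose $G$ contains neither subdivision, and let $Y$ be as in \sref{degree}; by its proof, we may take $G[Y]$ connected. Fix a plane embedding of $G[Y\cup N(Y)]$. This graph is connected and has, say, $n\geq5$ vertices, $e$ edges, and $t$ triangular faces. Summing degrees and applying Euler's formula give, respectively,
\[
2e\geq\delta(G)(n-3)+6\qquad\mbox{and}\qquad e\leq2n-4+\frac{t}{2}.
\]
If $\delta(G)\geq4$ and $K_3\not\subseteq G$, then $t=0$, and so $2n-3\leq e\leq2n-4$. If $\delta(G)\geq5$ and $K_4^-\not\subseteq G$, then no edge lies on two triangular faces; so $t\leq e/3$, and
\[
\frac{5n-9}{2}\leq e\leq\frac{12(n-2)}{5}.
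\]
Both conclusions are false.\QED

\end{document}
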